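\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hz}{{\hat 0}}
\newcommand{\ho}{{\hat 1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\CH}{CH}
\newcommand{\uCH}{\underline{\mathrm{CH}}}

\title{Parity Modules, Local Cohomology, and Unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

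\begin{document}

\begin{abstract}
Braden, Huh, Matherne, Proudfoot, and Wang ask whether the $p$-Z-polynomial of a matroid is unimodal. We prove that it is, for every prime $p$, if the matroid has rank at most seven, is paving, or is a truncation of a finite projective geometry. The question for arbitrary matroids remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kazhdan--Lusztig polynomial $P_L$ and the Z-polynomial $Z_L$ of a geometric lattice $L$ were introduced in \cite{EPW} and \cite{PXY}. Braden, Huh, Matherne, Proudfoot, and Wang identified $Z_L$ with the Poincar\'e polynomial of an intersection cohomology module \cite{SHT}. Their hard Lefschetz theorem implies that $Z_L$ is unimodal. The stronger property of $\gamma$-positivity was proven by Ferroni, Matherne, Stevens, and Vecchi \cite{FMSV}.

Over a field of characteristic $p>0$, the place of intersection cohomology is taken by the parity module \cite{Parity}. This is a combinatorial counterpart of the parity sheaves of Juteau, Mautner, and Williamson \cite{JMW}. For $L$ of rank $r$ its Poincar\'e polynomial
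$$ {}_pZ_L(t)=z_0+z_1t+\dots+z_rt^r $$
is called the $p$-Z-polynomial. It satisfies $z_k=z_{r-k}$, and it is asked in \cite[Remark 1.8]{Parity} whether it is unimodal. The argument from characteristic zero does not carry over, since hard Lefschetz fails already for Boolean lattices.

The answer is positive for all but finitely many primes, depending on $L$, because then ${}_pZ_L=Z_L$ \cite[Theorem E]{Parity}. It is also positive when the parity module equals the graded M\"obius algebra or the augmented Chow ring, and these two cases are classified in \cite[Theorems 1.11 and 1.12]{Parity}.

Our first theorem imposes no condition on the matroid or on the prime.

\begin{introthm}\label{intro1}
Let $L$ be a geometric lattice of rank $r$ and let $p$ be a prime. Then $z_{k-1}<z_k$ for $1\le k\le\min(3,r/2)$. In particular, ${}_pZ_L$ is unimodal if $r\le 7$.
\end{introthm}

For the proof, we expand ${}_pZ_L$ in terms of the characteristic zero Z-polynomials of the lower intervals of $L$. The coefficients of this expansion are nonnegative polynomials, and we bound them from above by an explicit recursion (see Theorem \ref{thm:bound}). The bound is attained whenever the linear term is nonzero. This forces each contribution in degree one to be accompanied by contributions in the following degrees.

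The second theorem applies in every rank. Call a flat $F$ \emph{$p$-smooth} if the interval below $F$ is a product of a Boolean lattice and of projective geometries whose orders are prime to $p$. For instance, an independent flat is $p$-smooth for all $p$. A palindromic polynomial of degree $r$ is \emph{$\gamma$-positive} if it is a nonnegative combination of the polynomials $t^i(1+t)^{r-2i}$.

\begin{introthm}\label{intro2}
Let $L$ be a geometric lattice of rank $r$ and let $p$ be a prime.
\begin{enumerate}
\item If $1\le k\le r/2$ and all flats of rank at most $2k-2$ are $p$-smooth, then $z_{k-1}<z_k$.
\item If all flats of rank at most $r-2$ are $p$-smooth, then ${}_pZ_L$ is $\gamma$-positive, and hence unimodal.
\end{enumerate}
\end{introthm}

The second statement covers every paving matroid at every prime. Conjecturally, asymptotically almost all matroids are paving \cite{MNWW}. Theorem \ref{intro2} rests on a vanishing theorem for the local cohomology of the stalks of the parity module (see Proposition \ref{prop:vanishing}). It replaces the bound $\deg P_L<r/2$, which is false in positive characteristic.

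Several ideas used here come from earlier work. Comparing characteristics by lifting idempotents is standard for parity sheaves and for the $p$-canonical basis \cite{JMW,JW}, and the resulting inequality ${}_pZ_L\ge Z_L$ is already in \cite[Theorem E]{Parity}. Adjoining the class $x_\hz$ to the graded M\"obius algebra is a device of \cite{SHT}. We use it over the $p$-adic integers.

These theorems do not answer the question in full. The first inequality which they leave undecided is $z_3\le z_4$ in rank eight.

The paper is organized as follows. Section \ref{sec:parity} states the results that we need on pure modules and describes the stalks and costalks of the augmented Chow ring. Section \ref{sec:comparison} compares characteristic $p$ with characteristic zero and proves Theorem \ref{intro1}. Section \ref{sec:vanishing} treats local cohomology and proves Theorem \ref{intro2}.

\section{Parity modules}\label{sec:parity}

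\subsection{Pure modules}

This subsection fixes notation and recalls the theory of \cite{Parity}.

Let $L$ be a geometric lattice of rank $r$, with least element $\hz$ and greatest element $\ho$. Its elements are called flats. Write $L^F=[\hz,F]$ and $L_F=[F,\ho]$. For a field $\kk$, the \emph{graded M\"obius algebra} $H(L)$ has a basis $(y_F)_{F\in L}$ with $\deg y_F=\rk F$. The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk F+\rk G=\rk(F\vee G)$, and is zero otherwise. Let $\mm$ be the ideal generated by the $y_a$, where $a$ runs through the atoms. Modules are graded and finitely generated. An $H(L^F)$-module is regarded as an $H(L)$-module by letting $y_G$ act as zero for $G\not\le F$.

\begin{defn}
For an $H(L)$-module $M$ and an upper set $\Sigma\subset L$, put
$$\Ann_\Sigma=\bigcap_{F\in\Sigma}\ker(y_F\colon M\to M)\qquad\text{and}\qquad \Span_\Sigma=\sum_{F\in\Sigma}y_FM.$$
The module $M$ is \emph{pure} if all upper sets $\Sigma$ and $\Sigma'$ satisfy
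$$\Ann_\Sigma+\Ann_{\Sigma'}=\Ann_{\Sigma\cap\Sigma'}\qquad\text{and}\qquad\Span_\Sigma\cap\Span_{\Sigma'}=\Span_{\Sigma\cap\Sigma'}.$$
\end{defn}

Direct summands and duals of pure modules are pure.

\begin{defn}
Let $M(F)$ denote $y_FM$ with all degrees lowered by $\rk F$. It is an $H(L_F)$-module, on which the basis element indexed by $G\ge F$ sends $y_F\xi$ to $y_G\xi$. The \emph{stalk} and the \emph{costalk} of $M$ at $F$ are
$$M_F=M(F)/\mm M(F)\qquad\text{and}\qquad M_{[F]}=\{\xi\in M(F)\mid\mm\xi=0\}.$$
The natural map $M_{[F]}\to M_F$ is denoted $\beta_F(M)$. For $F\le G$, the rule $y_F\xi\mapsto y_G\xi$ defines \emph{restriction maps} $M(F)\to M(G)$ and $M_F\to M_G$ of degree zero.
\end{defn}

\begin{thm}[{\cite[Theorems A, B, and F]{Parity}}]\label{thm:structure}
Up to isomorphism, there is a unique indecomposable pure module $E(L)$ with $y_\ho E(L)^0\ne0$. It lives in degrees $0,\dots,r$, and $\dim E(L)^0=1$. Every pure module satisfies
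$$M\cong\bigoplus_{F\in L}\im\beta_F(M)\otimes E(L^F).$$
In particular, $\beta_F(E(L))=0$ for $F\ne\ho$.
\end{thm}

The module $E(L)$ is the \emph{parity module}. The Poincar\'e polynomials of $E(L)$ and of its stalk at $\hz$ depend only on $L$ and on the characteristic $p$ of $\kk$. They are denoted ${}_pZ_L$ and ${}_pP_L$. For $p=0$ they equal $Z_L$ and $P_L$ \cite[Section 1.2]{Parity}. Recall that $P_L$ has constant term one, and that $\deg P_L<r/2$ if $r>0$.

\begin{defn}
A flat $F\ne\ho$ is \emph{$p$-resonant} if every interval $[F,G]$ of rank two has a number of atoms congruent to one modulo $p$.
\end{defn}

Flats of corank one are always $p$-resonant, and they are the only $0$-resonant flats.

\begin{thm}[{\cite[Theorems 1.7 and 1.11, Proposition 1.9]{Parity}}]\label{thm:numerics}
Let $p$ be a prime or zero.
\begin{enumerate}
\item We have ${}_pZ_L(t)=t^r\,{}_pZ_L(1/t)=\sum_F t^{\rk F}\,{}_pP_{L_F}(t)$.
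\item The linear coefficient of ${}_pZ_L$ is the number of $p$-resonant flats. That of ${}_pP_L$ is this number minus the number of atoms.
\item If $F$ is $p$-smooth, then $E(L^F)\cong H(L^F)$ and ${}_pP_{L^F}=1$.
\end{enumerate}
\end{thm}

We will use the following formal consequences.

\begin{lem}\label{lem:formal}
Let $M$ be a pure module and let $F$ be a flat.
\begin{enumerate}
\item The $H(L_F)$-module $M(F)$ is pure.
\item The degree $j$ part of $\mm^uM(F)/\mm^{u+1}M(F)$ is $\bigoplus_G M_G^{j-u}$, where $G$ runs through the flats above $F$ of rank $\rk F+u$.
\item The stalk $E(L)_F$ has Poincar\'e polynomial ${}_pP_{L_F}(t)$, and the costalk $E(L)_{[\hz]}$ has Poincar\'e polynomial $t^r\,{}_pP_L(1/t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For an upper set $\Sigma\subset L_F$, the two associated subspaces of $y_FM$ are $y_F\Ann_\Sigma$ and $\Span_\Sigma$. This gives (1).

The space $\mm^uy_FM$ is the sum of the spaces $y_GM$, with $G$ as in (2). By purity, $y_GM$ meets the sum of the others and of $\mm^{u+1}y_FM$ exactly in $\mm y_GM$. This gives (2).

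By (1) and Theorem \ref{thm:structure}, the module $E(L)(F)$ has $E(L_F)$ as a summand. So the Poincar\'e polynomial $\sigma_F$ of $E(L)_F$ is coefficientwise at least ${}_pP_{L_F}$. By (2) we have $\sum_Ft^{\rk F}\sigma_F={}_pZ_L$, and Theorem \ref{thm:numerics}(1) forces equality for every $F$. Finally, the dual of $E(L)$, placed in degrees $0,\dots,r$, has the properties which characterize $E(L)$. Duality exchanges the stalk and the costalk at $\hz$, so (3) follows.
\end{proof}

\subsection{The augmented Chow ring}

In this subsection we compute the stalks and costalks of a pure module which is defined over the integers.

\begin{defn}
The \emph{augmented Chow ring} $\CH(L)$ is generated by elements $x_F$, for flats $F\ne\ho$, and $y_a$, for atoms $a$, all of degree one. The relations are
$$y_a=\sum_{F\not\ge a}x_F,\qquad y_ax_F=0\ \text{ if }a\not\le F,\qquad x_Fx_G=0\ \text{ if $F$ and $G$ are incomparable.}$$
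The \emph{Chow ring} $\uCH(L)$ is its quotient by all the $y_a$. We indicate the coefficient ring when necessary.
\end{defn}

The $y_a$ generate a copy of $H(L)$, and over every field $\CH(L)$ is a pure $H(L)$-module \cite[Example 1.6]{Parity}. Over $\Z$, the rings $\CH(L)$ and $\uCH(L)$ are free and satisfy Poincar\'e duality, with top degrees $r$ and $r-1$ respectively; see \cite{AHK,GS} and the review in \cite{Parity}. The top degree of $\CH(L)$ is spanned by $y_\ho$.

For $F\ne\ho$ there is a surjective ring homomorphism \cite[Section 2]{Semismall}
$$\varphi_F\colon\CH(L)\to\CH(L^F)\otimes\uCH(L_F).$$
It sends $x_G$ to $x_G\otimes1$ if $G<F$, to $1\otimes x_G$ if $G>F$, and to zero if $G$ and $F$ are incomparable. It sends $x_F$ to $1\otimes x_F-\sum_{G<F}x_G\otimes1$. It sends $y_a$ to $y_a\otimes 1$ if $a\le F$, and to zero otherwise. The transpose $\psi_F$ of $\varphi_F$ under Poincar\'e duality is injective and $\CH(L)$-linear of degree one, and $\psi_F\varphi_F$ is multiplication by $x_F$. Both maps are defined over $\Z$, so these properties hold over every coefficient ring.

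\begin{lem}\label{lem:chow}
Let $F\ne\ho$.
\begin{enumerate}
\item Over every coefficient ring, $\varphi_F$ induces an isomorphism from $y_F\CH(L)/\mm y_F\CH(L)$ to $y_F\otimes\uCH(L_F)$.
\item Over a field, the costalk of $\CH(L)$ at $F$ is $\psi_F(y_F\otimes\uCH(L_F))$.
\end{enumerate}
In particular, over a field, multiplication by $x_\hz$ induces an isomorphism of degree one from the stalk at $\hz$ to the costalk at $\hz$.
\end{lem}

\begin{proof}
We have $y_Fx_G=0$ unless $G\ge F$. So each element of $y_F\CH(L)$ has the form $y_Ff$, where $f$ is a polynomial in the $x_G$ with $G\ge F$. The defining relations of $\uCH(L_F)$, multiplied by $y_F$, lie in $\mm y_F\CH(L)$. Hence $f\mapsto y_Ff$ is a surjection from $\uCH(L_F)$ onto the stalk. Since $y_F$ has top degree in $\CH(L^F)$, the map $\varphi_F$ kills $\mm y_F\CH(L)$ and sends $y_Ff$ to $y_F\otimes f$. This proves (1).

The pairing $(y_F\xi,y_F\xi')\mapsto\deg(y_F\xi\xi')$ on $y_F\CH(L)$ is perfect, and the operators $y_a$ are self-adjoint for it. So the costalk has the same dimension as the stalk. It contains $\psi_F(y_F\otimes\uCH(L_F))$, which has this dimension by (1). This proves (2).
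\end{proof}

\section{Comparison of characteristics}\label{sec:comparison}

From now on $p$ is a prime. In Subsection \ref{sub:lift} we lift the parity module to the $p$-adic integers $\Z_p$, up to a summand on which $\mm$ acts trivially. Subsection \ref{sub:decomp} extracts inequalities from this lift, and Subsection \ref{sub:low} applies them.

\subsection{An integral summand}\label{sub:lift}

Assume $r\ge1$. Let $R\subset\CH(L;\Z_p)$ be the subalgebra generated by the $y_a$ and by $x_\hz$. Decompose $\CH(L;\Z_p)$ into indecomposable graded $R$-modules. Let $N$ be the summand containing $1$, and let $\pi$ be the projection onto $N$. For $\kk=\F_p$ or $\kk=\Q_p$, the $H(L)$-module $N_\kk=N\otimes\kk$ is pure.

\begin{prop}\label{prop:lift}
There is an isomorphism of $H(L)$-modules $N_{\F_p}\cong E(L)\oplus S$ with $\mm S=0$.
\end{prop}

\begin{proof}
The space $y_\ho N_{\F_p}$ is spanned by $y_\ho$. By Theorem \ref{thm:structure}, it therefore suffices to show that $\beta_F(N_{\F_p})=0$ for $\hz<F<\ho$.

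Suppose that a homogeneous element $w$ of the costalk at $F$ has nonzero image in the stalk. As $N_{\F_p}$ is a summand, the same is true in $\CH(L;\F_p)$. By Lemma \ref{lem:chow},
$$w=\psi_F(y_F\otimes\eta)\qquad\text{and}\qquad\varphi_F(w)=y_F\otimes\omega$$
for homogeneous $\eta,\omega\in\uCH(L_F;\F_p)$ with $\omega\ne0$. Choose a $\Z_p$-linear endomorphism $\theta$ of $\uCH(L_F;\Z_p)$, of degree $-1$, whose reduction sends $\omega$ to $\eta$. Put
$$f=\pi\circ\psi_F\circ(1\otimes\theta)\circ\varphi_F\colon N\to N.$$
Since $F>\hz$, we have $\varphi_F(R)\subset\CH(L^F)\otimes1$. Thus $f$ is $R$-linear of degree zero, and its reduction fixes $w$.

The degree zero $R$-linear endomorphisms of $N$ form a finite $\Z_p$-algebra without nontrivial idempotents. Such an algebra is local, so each of its elements is either invertible or nilpotent modulo $p$. Now $f$ kills $y_\ho\in N$, because $F<\ho$. Hence $f$ is nilpotent modulo $p$, which contradicts the fact that it fixes $w\ne0$.
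\end{proof}

\subsection{Decomposition polynomials}\label{sub:decomp}

We next express the polynomials in characteristic $p$ through those in characteristic zero. Inequalities between polynomials are meant coefficientwise.

\begin{defn}
The \emph{decomposition polynomials} $m_L(t)=\sum_im_{L,i}t^i$ are defined recursively by
\begin{equation}\label{eq:P}
{}_pP_L=\sum_{G\in L}P_{L^G}\,m_{L_G}.
\end{equation}
In particular, $m_L=1$ in rank zero. For $L$ of rank $r\ge1$ with $P_L=\sum_ic_it^i$, put
$$B_L(t)=\frac{tP_L(t)-t^rP_L(1/t)}{1-t}=\sum_ic_i\sum_{i<j<r-i}t^j.$$
\end{defn}

Substituting \eqref{eq:P} into Theorem \ref{thm:numerics}(1) gives
\begin{equation}\label{eq:Z}
{}_pZ_L=\sum_{G\in L}Z_{L^G}\,m_{L_G}.
\end{equation}
By induction on the rank, it follows that $m_{L,i}=m_{L,r-i}$.

\begin{thm}\label{thm:bound}
If $L$ has positive rank, then
$$0\le m_L\le\sum_{G>\hz}B_{L^G}\,m_{L_G}.$$
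If $\hz$ is $p$-resonant, then the second inequality is an equality.
\end{thm}

\begin{proof}
Let $s$ be the Poincar\'e polynomial of the module $S$ in Proposition \ref{prop:lift}. Let $\mu_G$ be that of $\im\beta_G(N_{\Q_p})$, so that $\mu_G$ is the graded multiplicity of the characteristic zero module $E(L^G)$ in $N_{\Q_p}$.

By Lemma \ref{lem:chow}(1), each stalk of $N$ is a free $\Z_p$-module. Hence the stalks of $N_{\F_p}$ and $N_{\Q_p}$ have the same Poincar\'e polynomials. By Lemma \ref{lem:formal}(3), this says that
$${}_pP_{L_F}=\sum_{G\ge F}P_{[F,G]}\,\mu_G\quad\text{for }F>\hz,\qquad\text{and}\qquad{}_pP_L+s=\sum_GP_{L^G}\,\mu_G.$$
Comparing with \eqref{eq:P}, we find $\mu_G=m_{L_G}$ for $G>\hz$, and $\mu_\hz=m_L+s$.

Since $N$ is an $R$-module summand, the last statement of Lemma \ref{lem:chow} also holds for $N_\kk$. Over $\Q_p$, the costalk at $\hz$ therefore has $t$ times the Poincar\'e polynomial of the stalk. By Lemma \ref{lem:formal}(3), this reads
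$$\mu_\hz+\sum_{G>\hz}t^{\rk G}P_{L^G}(1/t)\,m_{L_G}=t\Big(\mu_\hz+\sum_{G>\hz}P_{L^G}\,m_{L_G}\Big).$$
Solving for $\mu_\hz$, we obtain
$$m_L+s=\mu_\hz=\sum_{G>\hz}B_{L^G}\,m_{L_G}.$$
This proves the upper bound.

The same statement of Lemma \ref{lem:chow} shows that $\im\beta_\hz(N_\kk)$ is the image of $x_\hz$ acting on $(N/\mm N)\otimes\kk$. So $s$ and $\mu_\hz$ record the graded ranks of one endomorphism of a free $\Z_p$-module, over $\F_p$ and over $\Q_p$ respectively. Thus $s\le\mu_\hz$, and $m_L\ge0$.

Finally, suppose that $\hz$ is $p$-resonant. Write $|F|$ for the number of atoms below $F$, and let $n=|\ho|$. If $a\le F$ is an atom, then $|F|-1=\sum_\ell(|\ell|-1)$, where $\ell$ runs through the flats of rank two in $[a,F]$. So $|F|\equiv1\pmod p$ for all $F>\hz$. Summing the linear relations of $\uCH(L)$ over all atoms gives $\sum_{F\ne\ho}(n-|F|)x_F=0$. Modulo $p$ this becomes $x_\hz=0$. Hence $s=0$, which is the asserted equality.
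\end{proof}

\begin{cor}\label{cor:propagation}
Let $L$ have rank $r\ge1$. Then $m_{L,0}=0$. If $r\ge2$ and $\hz$ is $p$-resonant, then $m_{L,1}=1$ and $m_{L,i}\ge1$ for $0<i<r$. In all other cases $m_{L,1}=0$.
\end{cor}

\begin{proof}
The polynomials $B_{L^G}$ have no constant term, so $m_{L,0}=0$. By Theorem \ref{thm:numerics}(2), the linear terms of \eqref{eq:Z} show that $\sum_Gm_{L_G,1}$ counts the $p$-resonant flats of corank at least two. Induction on the rank gives the value of $m_{L,1}$. In the resonant case, Theorem \ref{thm:bound} yields $m_L\ge B_L\ge t+\dots+t^{r-1}$.
\end{proof}

\begin{ex}
Let $p=2$. For a line with three points we get $m_L=t$ and ${}_2Z_L=1+4t+t^2$. For the Fano plane we get $m_L=t+t^2$, and \eqref{eq:Z} becomes
$${}_2Z_L=(1+7t+7t^2+t^3)+7(1+t)t+(t+t^2)=1+15t+15t^2+t^3.$$
\end{ex}

\subsection{Unimodality in low degrees}\label{sub:low}

We now combine these bounds with $\gamma$-positivity in characteristic zero.

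Let $K$ be a geometric lattice of rank $n$. By \cite{FMSV}, we can write $Z_K=\sum_i\gamma_it^i(1+t)^{n-2i}$ with $\gamma_0=1$ and all $\gamma_i\ge0$. Let $\delta_j(K)$ be the coefficient of $t^j$ in $(1-t)Z_K$. If $2j\le n+1$, every term of the expansion contributes nonnegatively to $\delta_j(K)$, so
\begin{equation}\label{eq:delta}
\delta_j(K)\ge\binom nj-\binom n{j-1}\ge0.
\end{equation}
From \eqref{eq:Z} and Corollary \ref{cor:propagation} we have
\begin{equation}\label{eq:diff}
z_k-z_{k-1}=\delta_k(L)+\sum_{G<\ho}T_G,\qquad\text{where}\qquad T_G=\sum_{i\ge1}m_{L_G,i}\,\delta_{k-i}(L^G).
\end{equation}
The next statement is Theorem \ref{intro1}.

\begin{thm}
If $1\le k\le\min(3,r/2)$, then $z_{k-1}<z_k$.
\end{thm}

\begin{proof}
For $k=1$ we have $\delta_1(L)\ge1$, and all $T_G$ are nonnegative. For $k=2$ we have $\delta_2(L)\ge2$ and $T_\hz\ge-m_{L,1}\ge-1$, and the other $T_G$ are nonnegative by \eqref{eq:delta}.

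Let $k=3$, so that $r\ge6$ and
$$T_G=m_{L_G,1}\,\delta_2(L^G)+m_{L_G,2}\,\delta_1(L^G)+m_{L_G,3}.$$
Let $\mathcal R$ be the set of $p$-resonant flats $G$ with $2\le\rk G\le r-2$, and let $c_1$ be the linear coefficient of $P_L$. The coefficient of $t^2$ in Theorem \ref{thm:bound}, together with Corollary \ref{cor:propagation}, gives
\begin{equation}\label{eq:T0}
T_\hz\ge-m_{L,2}\ge-(1+c_1+|\mathcal R|).
\end{equation}

We claim that $T_G\ge0$ for $\hz<G<\ho$, and that $T_G\ge1$ for $G\in\mathcal R$. If $m_{L_G,1}=0$, then $G\notin\mathcal R$, and the claim follows from \eqref{eq:delta}. Otherwise $G$ is $p$-resonant of corank at least two, and Corollary \ref{cor:propagation} applies to $L_G$. There are four cases.
\begin{enumerate}
\item If $\rk G=1$, then $Z_{L^G}=1+t$, and $T_G=-1+m_{L_G,3}\ge0$.
\item If $\rk G=2$, then $\delta_2(L^G)=-\delta_1(L^G)$, and $L_G$ has rank at least four. So $T_G=(m_{L_G,2}-1)\delta_1(L^G)+m_{L_G,3}\ge1$.
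\item If $\rk G=3$, then $\delta_2(L^G)=0$, and $L_G$ has rank at least three. So $T_G\ge\delta_1(L^G)\ge2$.
\item If $\rk G\ge4$, then $T_G\ge\delta_2(L^G)\ge2$.
\end{enumerate}
This proves the claim.

Let $h$ be the number of flats of corank one. The coefficient $\gamma_1$ of $Z_L$ is $h-r$, while $c_1$ is $h$ minus the number of atoms. Thus $c_1\le\gamma_1$. Keeping two terms of the expansion of $Z_L$, we get
$$\delta_3(L)\ge\binom r3-\binom r2+\gamma_1\left(\binom{r-2}2-(r-2)\right)\ge5+2\gamma_1.$$
Now \eqref{eq:diff}, \eqref{eq:T0}, and the claim give $z_3-z_2\ge4+\gamma_1>0$.
\end{proof}

\section{Vanishing of costalks}\label{sec:vanishing}

In this section $\kk=\F_p$. We show that $p$-smoothness of the flats of small rank confines the decomposition polynomials to degrees near the middle. Subsection \ref{sub:local} sets up the complexes used in the argument, and Subsection \ref{sub:smooth} proves the vanishing theorem and Theorem \ref{intro2}.

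\subsection{Local cohomology}\label{sub:local}

Fix a total order on the atoms. For a flat $F$, let $A_F$ be the set of atoms which are not below $F$. For $S\subset A_F$, write $F\vee S$ for the join of $F$ with all elements of $S$.

\begin{defn}
For a module $M$, let $K_F(M)$ be the complex of graded $H(L)$-modules whose term in position $n$ is
$$\bigoplus_{S\subset A_F,\ |S|=n}M(F\vee S).$$
Its differential is the sum of the restriction maps from $S$ to $S\cup\{a\}$, with the usual simplicial signs.
\end{defn}

\begin{lem}\label{lem:acyclic}
If $M$ is pure, then $H^0(K_F(M))=M_{[F]}$, and $H^n(K_F(M))=0$ for $n>0$.
\end{lem}

\begin{proof}
The first statement is the definition of the costalk. Put $U_G=\ker(y_G\colon M\to M)$, so that $M(G)=M/U_G$. By purity, the subspaces $\Ann_\Sigma$ form a distributive lattice, and $U_{F\vee S}=\sum_{a\in S}U_{F\vee a}$ for $S\ne\emptyset$. Distributivity provides a basis of $M$ such that each of these subspaces is spanned by basis vectors \cite[Chapter 1, Proposition 7.1]{PP}.

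The complex then splits as a sum over the basis vectors $v\notin U_F$. The summand for $v$ is the augmented cochain complex of the simplex with vertex set $\{a\in A_F\mid v\notin U_{F\vee a}\}$, starting in position zero. It has no cohomology in positive positions.
\end{proof}

A \emph{diagram} $D$ on $L$ consists of finite dimensional vector spaces $D_G$ and compatible restriction maps $D_G\to D_{G'}$ for $G\le G'$. For a flat $Y$, let $I_Y$ be the diagram which is $\kk$ on $L^Y$, with identity maps, and zero elsewhere. Since $\operatorname{Hom}(D,I_Y)=D_Y^*$, the diagram $I_Y$ is injective. Every diagram $D$ embeds into a finite sum of diagrams $I_Y$ with $D_Y\ne0$.

\begin{defn}
For a diagram $D$, a flat $F$, and $u\ge0$, let $C_{F,u}(D)$ be the complex whose term in position $n$ is
$$\bigoplus_{S\subset A_F,\ |S|=n}\ \ \bigoplus_{\substack{G\ge F\vee S\\ \rk G=\rk(F\vee S)+u}}D_G.$$
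The differential maps the summand $(S,G)$ to the summands $(S\cup\{a\},G\vee a)$ by the signed restriction maps, omitting those pairs which violate the rank condition. The \emph{local cohomology} of $D$ at $F$ is $H^n_F(D)=H^n(C_{F,0}(D))$.
\end{defn}

Joining two nested flats with an atom cannot increase the difference of their ranks, so the differential squares to zero.

For a pure module $M$, let $D^i(M)$ be the diagram $G\mapsto M_G^i$. By Lemma \ref{lem:formal}(2) and the multiplication rule of $H(L)$, the degree $j$ parts of the graded pieces of $K_F(M)$ are
\begin{equation}\label{eq:gr}
\big(\mm^uK_F(M)/\mm^{u+1}K_F(M)\big)^j=C_{F,u}(D^{j-u}(M)).
\end{equation}
The next lemma computes their cohomology in a range.

\begin{lem}\label{lem:graded}
Suppose that all flats of rank at most $\rho$ are $p$-smooth. If $\rk F+u+n+1\le\rho$, then every diagram $D$ satisfies
$$H^n(C_{F,u}(D))\cong\bigoplus_{G\ge F,\ \rk G=\rk F+u}H^n_G(D).$$
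\end{lem}

\begin{proof}
Both sides involve only flats of rank at most $\rho$. We may therefore replace $D$ by zero in higher rank. We prove the isomorphism for all $n$, on the abelian category of diagrams which vanish above rank $\rho$.

Both sides are cohomological $\delta$-functors. For $n=0$ they are subspaces of $\bigoplus_GD_G$, and the right side is contained in the left side. It suffices to check, for $D=I_Y$ with $\rk Y\le\rho$, that this inclusion is an equality and that both sides vanish for $n>0$. Indeed, both functors are then universal, and they agree for $n=0$ by left exactness.

We may assume $Y\ge F$. For $G\le Y$, the complex $C_{G,0}(I_Y)$ is the augmented cochain complex of the simplex on the atoms which are below $Y$ and not below $G$. So the right side is $\kk$ if $n=0$ and $\rk Y=\rk F+u$, and it is zero otherwise.

The complex $C_{F,u}(I_Y)$ is the degree $u$ part of $K_F(H(L^Y))$. The module $H(L^Y)$ is pure by Theorem \ref{thm:numerics}(3). By Lemma \ref{lem:acyclic}, the left side vanishes for $n>0$, and for $n=0$ it is the degree $u$ part of the socle of $H([F,Y])$. The interval $[F,Y]$ is again a product of a Boolean lattice and of projective geometries of orders prime to $p$. By Theorem \ref{thm:numerics}(3) and Lemma \ref{lem:formal}(3), the socle is one dimensional and lies in degree $\rk Y-\rk F$. Thus the two sides agree.
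\end{proof}

\subsection{Unimodality for matroids with smooth flats}\label{sub:smooth}

We apply these complexes to $E=E(L)$, and abbreviate $D^j=D^j(E)$. Note that $D^j=0$ for $j<0$.

\begin{prop}\label{prop:vanishing}
Let $0\le\rho\le r$, and suppose that all flats of rank at most $\rho$ are $p$-smooth. Then
$$H^n_F(D^j)=0\qquad\text{whenever}\qquad\rk F+2j+n<\rho.$$
\end{prop}

\begin{proof}
We use induction on $j\ge0$, for all $F$ and $n$ at once. The inequality implies $F\ne\ho$. The space $E^0$ is a line which is not killed by any $y_G$, so $D^0=I_\ho$. Hence $C_{F,0}(D^0)$ is the augmented cochain complex of a nonempty simplex, and is acyclic.

Let $j\ge1$ and $1\le u\le j$. Then
$$\rk F+u+(n+1)+1\le(\rho-1-2j)+j+2\le\rho.$$
By Lemma \ref{lem:graded}, the group $H^{n+1}(C_{F,u}(D^{j-u}))$ is a sum of groups $H^{n+1}_G(D^{j-u})$ with $\rk G=\rk F+u$. These vanish by induction, because
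$$\rk G+2(j-u)+(n+1)\le\rk F+2j+n<\rho.$$
By \eqref{eq:gr}, it follows that $H^{n+1}(\mm K_F(E))$ vanishes in degree $j$. The long exact sequence of the subcomplex $\mm K_F(E)$ then shows that
$$H^n(K_F(E))^j\longrightarrow H^n_F(D^j)$$
is surjective. For $n>0$ the source is zero by Lemma \ref{lem:acyclic}. For $n=0$ the map is $\beta_F(E)$ in degree $j$, which is zero by Theorem \ref{thm:structure}.
\end{proof}

\begin{cor}\label{cor:degree}
Under the hypotheses of Proposition \ref{prop:vanishing}, assume $r\ge1$ and $0\le2i\le\rho$. Then the coefficient of $t^{r-i}$ in ${}_pP_L$ is zero, and $m_{L,i}=0$.
\end{cor}

\begin{proof}
We first show that $E_{[\hz]}^i=0$. For $i=0$ this holds because $y_\ho$ does not kill the line $E^0$. Let $i\ge1$. Since $\beta_\hz(E)=0$, the costalk $E_{[\hz]}$ equals $H^0(\mm K_\hz(E))$. By \eqref{eq:gr}, it is enough to prove that $H^0(C_{\hz,u}(D^{i-u}))=0$ for $1\le u\le i$. We have $u+1\le2i\le\rho$, so Lemma \ref{lem:graded} identifies this group with the sum of the groups $H^0_G(D^{i-u})$ for $\rk G=u$. They vanish by Proposition \ref{prop:vanishing}, since $u+2(i-u)<\rho$.

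By Lemma \ref{lem:formal}(3), the coefficient of $t^{r-i}$ in ${}_pP_L$ is therefore zero. Equation \eqref{eq:P} and Theorem \ref{thm:bound} give $0\le m_L\le{}_pP_L$. Hence $m_{L,i}=m_{L,r-i}=0$.
\end{proof}

We can now prove Theorem \ref{intro2}.

\begin{thm}\label{thm:smooth}
Let $L$ be a geometric lattice of rank $r$.
\begin{enumerate}
\item If $1\le k\le r/2$ and all flats of rank at most $2k-2$ are $p$-smooth, then $z_{k-1}<z_k$.
\item If all flats of rank at most $r-2$ are $p$-smooth, then ${}_pZ_L$ is $\gamma$-positive.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that all flats of rank at most $\rho$ are $p$-smooth, where $\rho\le r$. We claim that
\begin{equation}\label{eq:support}
G\ne\ho\ \text{ and }\ m_{L_G,i}\ne0\qquad\text{imply}\qquad2i+\rk G\ge\rho+1.
\end{equation}
This is clear if $\rk G>\rho$. Otherwise, the flats of $L_G$ of rank at most $\rho-\rk G$ are $p$-smooth, and the claim is Corollary \ref{cor:degree} for $L_G$.

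For (1), take $\rho=2k-2$. Then \eqref{eq:support} says that $2(k-i)\le\rk G+1$. By \eqref{eq:delta}, every $T_G$ in \eqref{eq:diff} is nonnegative. Hence $z_k-z_{k-1}\ge\binom rk-\binom r{k-1}>0$.

For (2), take $\rho=r-2$, and let $G$ have corank $c\ge1$. By \eqref{eq:support} and the symmetry $m_{L_G,i}=m_{L_G,c-i}$, only degrees $i$ with $c-1\le2i\le c+1$ occur in $m_{L_G}$. So $m_{L_G}$ is a nonnegative multiple of $t^{c/2}$ or of $t^{(c-1)/2}(1+t)$, according to the parity of $c$. Each $Z_{L^G}$ is $\gamma$-positive. Therefore every summand of \eqref{eq:Z} is a nonnegative combination of the polynomials $t^i(1+t)^{r-2i}$.
\end{proof}

\begin{cor}
If $L$ is the lattice of flats of a paving matroid, or of a truncation of a projective geometry over a finite field, then ${}_pZ_L$ is $\gamma$-positive and unimodal for every prime $p$.
\end{cor}

\begin{proof}
In a paving matroid, the interval below a flat of rank at most $r-2$ is Boolean. In a truncation of a projective geometry over $\F_q$, it is the lattice of subspaces of a vector space over $\F_q$. So Theorem \ref{thm:smooth}(2) applies, except in the second case when $p$ divides $q$ and $r\ge4$. In that case every proper flat is $p$-resonant, since each interval of rank two has $1+q+\dots+q^e$ atoms for some $e$. Then ${}_pZ_L$ is the Poincar\'e polynomial of $\CH(L)$ by \cite[Theorem 1.12]{Parity}, and this polynomial is $\gamma$-positive by \cite{FMSV}.
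\end{proof}

\end{document}
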